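\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Sharp stability and the structure of the stable center of the symplectic group rings over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

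\begin{abstract}
Let $\mc{H}_n$ be the center of $\Z[Sp_n(q)]$, where $Sp_n(q)\subset GL_{2n}(q)$ is the symplectic group and $q$ is any prime power. \"Ozden proved for odd $q$ that the structure constants of top degree with respect to the reflection length do not depend on $n$. We show that a structure constant lying $\delta$ steps below the top degree is a polynomial in $q^{2n}$ of degree at most $\lfloor\delta/2\rfloor$, and that this bound is attained for every $\delta$ and $q$. In particular, stability extends to $\delta=1$ and no further. We then determine the graded ring $\mc{S}$ defined by the top degree constants. Over $\C$ it is a tensor product of rings of symmetric functions, in which the Schur functions are twisted characters of general linear groups. It is therefore a polynomial algebra over $\Q$. It is never generated by the single cycle class sums, and for odd $q$ it is not a polynomial ring over $\Z$.
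\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a chain $G_1\subset G_2\subset\cdots$ of finite groups with union $G_\infty$, such that each conjugacy class $\lambda$ of $G_\infty$ meets $G_n$ in a set $\lambda(n)$ which is empty or a single class. Such a chain is called \textbf{saturated}. Write $K_\lambda(n)$ for the sum of the elements of $\lambda(n)$. The non-zero $K_\lambda(n)$ are a basis of the center $\mc{H}_n$ of $\Z[G_n]$, and the equation
\[
K_\lambda(n)\cdot K_\mu(n)=\sum_\eta c_{\lambda,\mu}^{\eta}(n)K_\eta(n)
\]
defines the \textit{structure constants} $c_{\lambda,\mu}^{\eta}(n)$ whenever $\eta(n)\neq\emptyset$. Given a sub-additive length function $\|\cdot\|$ on $G_\infty$ which is constant on classes, we call
\[
\delta=\|\lambda\|+\|\mu\|-\|\eta\|
\]
the \textbf{defect} of the triple. The chain has the \textit{stability property} if the constants of defect zero are independent of $n$. They are then the multiplication table of a graded ring, the \textbf{stable center}. Two questions arise: how do the remaining constants grow with $n$, and which ring is the stable center?

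For the symmetric groups, Farahat and Higman \cite{FH} proved that all structure constants are polynomials in $n$ and that stability holds. The stable center is the ring of symmetric functions \cite[I.7]{Mac}. Wang \cite{W04} extended this theory to wreath products. Wan and Wang \cite{WW} proved stability for $GL_n(q)$, and conjectured that the stable center is, over $\Q$, a polynomial algebra generated by the single cycle class sums. \"Ozden \cite{Oz} proved stability for the symplectic groups with $q$ odd. Kannan and Ryba \cite{KR} then showed that all structure constants of the general linear, unitary, symplectic and orthogonal families are polynomials in $q^n$ (in $q^{2n}$ for the symplectic family). They bounded the degrees and recovered the stability theorems.

In this paper we answer both questions for the groups $Sp_n(q)\subset GL_{2n}(q)$, with no restriction on $q$. As in \cite{Oz}, the length of $g$ is its reflection length in $GL_{2n}(q)$, that is, the rank of $1-g$. Our first result gives the optimal degree bound.

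\begin{Theorem*}[Sharp stability; Theorem \ref{sharp}]
For every triple $\lambda,\mu,\eta$, the constant $c_{\lambda,\mu}^{\eta}(n)$ is a polynomial in $q^{2n}$ of degree at most $\lfloor\delta/2\rfloor$. For every $q$ and every $\delta\geq0$ some triple attains this bound. In particular, $c_{\lambda,\mu}^{\eta}(n)$ is independent of $n$ as soon as $\|\eta\|\geq\|\lambda\|+\|\mu\|-1$.
\end{Theorem*}

The main result concerns the stable center $\mc{S}$. Let $\tau$ be the inverse transpose automorphism of $GL_r(q)$. It permutes the cuspidal representations, in orbits of size one or two.

\begin{Theorem*}[Structure of the stable center; Theorems \ref{charmap} and \ref{poly}]
The algebra $\C\otimes\mc{S}$ is isomorphic to a tensor product of rings of symmetric functions, one for each $\tau$-orbit of cuspidal representations of the groups $GL_d(q)$, $d\geq1$. Products of Schur functions correspond to $\tau$-twisted irreducible characters. The algebra $\Q\otimes\mc{S}$ is a polynomial algebra with $\gcd(2,q-1)$ generators in each odd degree and
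\[
\frac1k\sum_{j=1}^{k}q^{\gcd(j,k)}
\]
generators in degree $2k$.
\end{Theorem*}

It follows that the algebra interpolating the full centers $\Q\otimes\mc{H}_n$ is also a polynomial algebra (Corollary \ref{FHcor}). Moreover, the symplectic analogue of the conjecture of Wan and Wang is decided. The polynomiality statement is true, whereas generation by single cycles fails for every $q$ (Proposition \ref{negative}). We have not found the optimal degree, the stability in defect one, or the ring structure of $\mc{S}$ in the earlier literature. We make no claim about the conjecture for $GL_n(q)$ itself.

The proofs do not use normal forms or orders of centralizers. Wall's parametrization \cite{Wa59,Wa63} identifies the classes of $Sp_\infty(q)$ with the congruence classes of arbitrary non-degenerate bilinear forms. For the first theorem we sort factorizations by the subspace which they move and apply Witt's theorem. This is close in spirit to the bounding pairs of \cite{KR} and the partial permutations of \cite{IK}. The optimal bound then comes from a special case of Scott's inequality \cite{Sc}. For the second theorem we view bilinear forms as twisted conjugacy classes of $GL_r(q)$, as in \cite{FG}. The new point is that the product of $\mc{S}$ is the trace of an operator on a parabolically induced module. This operator is built from $\tau$ and the intertwiner of Howlett and Lehrer \cite{HL94}, which also underlies the braiding of Joyal and Street \cite{JS}.

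\section{Notations and preliminaries}

In this section we fix the notation for the symplectic groups and state the results on general linear groups that will be used. Throughout, $q$ is an arbitrary prime power.

\subsection{The symplectic groups}

Let $V_1\subset V_2\subset\cdots$ be $\F_q$-spaces with $\dim V_n=2n$, and let $Q$ be an alternating form on their union $V_\infty$ which is non-degenerate on each $V_n$. Put $Sp_n=Sp(V_n)$. Extending by the identity on orthogonal complements gives $Sp_n\subset Sp_{n+1}$, and we denote the union by $Sp_\infty$. For $g\in Sp_n$ the \textbf{residual space}, the \textbf{fixed space} and the \textbf{length} are
\[
R^g=(1-g)V_n,\qquad V_n^g=\ker(1-g),\qquad \|g\|=\dim R^g.
\]
The identity $Q(x,(1-g)y)=Q((1-g^{-1})x,y)$ shows that $V_n^g=(R^g)^\perp$. Hence an element $g\in Sp_\infty$ lies in $Sp_n$ if and only if $R^g\subset V_n$. We also have $R^{g^{-1}}=R^g$, and $R^{gh}\subset R^g+R^h$ because $1-gh=(1-g)h+(1-h)$.

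We use Witt's theorem, which holds for alternating forms in every characteristic: an isometry between two subspaces of $V_n$ extends to an element of $Sp_n$ \cite[Theorem 1.2.1]{Wa63}.

\subsection{Representations of general linear groups}\label{GL}

From now on $G_r=GL_r(q)$, and all modules are complex and finite dimensional. Put $\tau(g)=(g^t)^{-1}$, and let $X^\tau$ be the twist of a module $X$ by $\tau$. It is isomorphic to the dual of $X$. For a subgroup $N$ we write $e_N=|N|^{-1}\sum_{u\in N}u$.

Let $M=G_{r_1}\times\cdots\times G_{r_s}$ be block diagonal in $G=G_r$. Each ordering of the blocks determines a subgroup $N$, consisting of the matrices which are block lower unitriangular for that ordering. For an $M$-module $X$ put
\[
I_N(X)=\C[G]e_N\otimes_{\C[M]}X.
\]
For the standard ordering we write $X_1\times\cdots\times X_s=I_N(X_1\otimes\cdots\otimes X_s)$. Endomorphisms $b_i$ of the $X_i$ induce an endomorphism $b_1\times\cdots\times b_s$ of this module.

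Induction is transitive in the following explicit form. Let $L\supset M$ be obtained by merging blocks that are consecutive in the ordering, let $U$ be the unitriangular group for $L$, and let $N_0=N\cap L$. Then $e_N=e_Ue_{N_0}$, the idempotent $e_U$ commutes with $L$, and
\begin{equation}\label{trans}
I_U\big(\C[L]e_{N_0}\otimes_{\C[M]}X\big)\longrightarrow I_N(X),\qquad z\otimes(y\otimes v)\longmapsto zy\otimes v,
\end{equation}
is an isomorphism. In particular $\times$ is associative.

\begin{Theorem}[Howlett--Lehrer \cite{HL94}]\label{HL}
Let $N$ and $N'$ belong to two orderings of the blocks of $M$. Then $z\mapsto ze_{N'}$ is a bijection $\C[G]e_N\to\C[G]e_{N'}$. Hence
\[
\theta_{N,N'}:I_N(X)\longrightarrow I_{N'}(X),\qquad z\otimes v\longmapsto ze_{N'}\otimes v,
\]
is an isomorphism, natural in $X$.
\end{Theorem}

Let $\mc{C}$ be the set of isomorphism classes of irreducible cuspidal modules of the groups $G_d$, $d\geq1$. We write $d(\rho)=d$ if $\rho$ is a module of $G_d$. Let $L_{\alpha\beta}^\gamma$ denote the Littlewood--Richardson coefficients.

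\begin{Theorem}[Green, Zelevinsky; see {\cite[Chapter IV]{Mac}, \cite{Ze}}]\label{Green}
There are irreducible modules $X_\alpha(\rho)$ of $G_{|\alpha|d(\rho)}$, indexed by $\rho\in\mc{C}$ and partitions $\alpha$, with the following properties.
\begin{enumerate}
\item We have $X_{(1)}(\rho)=\rho$, $X_\alpha(\rho)^\tau\simeq X_\alpha(\rho^\tau)$, and
$X_\alpha(\rho)\times X_\beta(\rho)\simeq\bigoplus_\gamma X_\gamma(\rho)^{\oplus L_{\alpha\beta}^\gamma}$.
\item As $\rho\mapsto\alpha(\rho)$ runs over the finitely supported partition valued functions on $\mc{C}$, the $\times$-product of the modules $X_{\alpha(\rho)}(\rho)$ runs exactly once over the irreducible modules of all the groups $G_r$, $r\geq 0$.
\item The $\rho$ with $d(\rho)=d$ correspond bijectively to the orbits of size $d$ of $\xi\mapsto\xi^q$ on the characters of $\F_{q^d}^\times$, and $\tau$ corresponds to $\xi\mapsto\xi^{-1}$.
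\end{enumerate}
\end{Theorem}

Put $H_m(\rho)=\End_{G}(\rho^{\times m})$. Let $e\in H_2(\rho)$ be the projection of $\rho\times\rho\simeq X_{(2)}(\rho)\oplus X_{(1,1)}(\rho)$ onto the first summand. Let $e_i(\rho)=1\times\cdots\times e\times\cdots\times1\in H_m(\rho)$, where $e$ acts on the factors $i$ and $i+1$. The algebra $H_m(\rho)$ is a Hecke algebra of type $A_{m-1}$ \cite{HL80}; see also \cite{JS}. We need only the following consequence.

\begin{Theorem}\label{Hecke}
The algebra $H_m(\rho)$ is generated by $e_1(\rho),\dots,e_{m-1}(\rho)$.
\end{Theorem}

\section{The saturated family $(Sp_n(q))$ and the work of Wall}

This section recalls Wall's parametrization and factorization theorem \cite{Wa59,Wa63}. A recent account of the orthogonal case is \cite{MP}. We include the short proofs in order to fix conventions and to cover characteristic two. The bilinear forms $\omega$ below are not assumed to have any symmetry.

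\subsection{Conjugacy classes in $Sp_\infty$}

\begin{Lemma}\label{Wall}
For $g\in Sp_n$, the rule $\omega_g((1-g)x,v)=Q(x,v)$ defines a non-degenerate bilinear form on $R^g$, the \textbf{Wall form}. The map $g\mapsto(R^g,\omega_g)$ is an $Sp_n$-equivariant bijection from $Sp_n$ onto the set of pairs $(R,\omega)$, where $R\subset V_n$ is a subspace and $\omega$ is a non-degenerate bilinear form on $R$ satisfying
\begin{equation}\label{compat}
\omega(u,v)-\omega(v,u)=Q(u,v)\qquad(u,v\in R).
\end{equation}
\end{Lemma}

\begin{proof}
The map $1-g$ identifies $V_n/(R^g)^\perp$ with $R^g$, and $Q$ pairs these two spaces perfectly. This gives the first claim.

Now let $\omega$ be any non-degenerate form on a subspace $R$. There is a unique linear map $D:V_n\to R$ with $\omega(Dx,v)=Q(x,v)$ for all $v\in R$, and it is onto. We have
\[
Q(x-Dx,y-Dy)-Q(x,y)=Q(Dx,Dy)-\omega(Dx,Dy)+\omega(Dy,Dx).
\]
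So $1-D$ is symplectic if and only if \eqref{compat} holds, and in that case its pair is $(R,\omega)$. For the pair $(R^g,\omega_g)$ we get $D=1-g$. Equivariance is clear from the definition.
\end{proof}

The pair $(R^g,\omega_g)$ does not change when $n$ is increased. Taking $x=u\in R^g$ in the definition and using \eqref{compat}, we find
\begin{equation}\label{asym}
\omega_g(gu,v)=\omega_g(v,u)\qquad(u,v\in R^g).
\end{equation}

\begin{Corollary}\label{classes}
Two elements of $Sp_n$ are conjugate if and only if their Wall forms are isometric. The family $(Sp_n)$ is saturated. The classes of $Sp_\infty$ of length $r$ correspond bijectively to the isometry classes of non-degenerate bilinear forms of dimension $r$.
\end{Corollary}

\begin{proof}
By \eqref{compat}, an isometry of Wall forms preserves $Q$. It therefore extends to an element of $Sp_n$, which conjugates one element to the other by Lemma \ref{Wall}. Every non-degenerate $\omega$ occurs, because the alternating form $\omega(u,v)-\omega(v,u)$ embeds isometrically in some $V_n$.
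\end{proof}

We say that a form has \textbf{type} $\lambda$ if it corresponds to the class $\lambda$. For odd $q$ these types are equivalent to the modified symplectic types of \cite{Oz}.

\subsection{Factorizations with additive length}

For a form $\omega$ on $R$ and a subspace $W\subset R$, put $W^\triangleright=\{v\in R:\omega(W,v)=0\}$.

\begin{Lemma}\label{factor}
\begin{enumerate}
\item If $R^{g_1}\cap R^{g_2}=0$, then $R^{g_1g_2}=R^{g_1}\oplus R^{g_2}$. The form $\omega_{g_1g_2}$ restricts to $\omega_{g_i}$ on $R^{g_i}$ and vanishes on $R^{g_1}\times R^{g_2}$.
\item Fix $g$. The map $(g_1,g_2)\mapsto W=R^{g_1}$ is a bijection from the factorizations $g=g_1g_2$ with $\|g\|=\|g_1\|+\|g_2\|$ onto the subspaces $W\subset R^g$ on which $\omega_g$ is non-degenerate. The Wall forms of $g_1$ and $g_2$ are the restrictions of $\omega_g$ to $W$ and $W^\triangleright$.
\end{enumerate}
\end{Lemma}

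\begin{proof}
(1) Write $R_i=R^{g_i}$ and $D_i=1-g_i$. Define $\omega$ on $R_1\oplus R_2$ to be $\omega_{g_i}$ on $R_i\times R_i$, zero on $R_1\times R_2$, and $Q$ on $R_2\times R_1$. This form is non-degenerate and satisfies \eqref{compat}. Put $D=1-g_1g_2=D_1g_2+D_2$. For $v_i\in R_i$,
\[
\omega(Dx,v_1)=Q(g_2x,v_1)+Q(D_2x,v_1)=Q(x,v_1),\qquad
\omega(Dx,v_2)=\omega_{g_2}(D_2x,v_2)=Q(x,v_2).
\]
By the proof of Lemma \ref{Wall}, the pair attached to $g_1g_2$ is $(R_1\oplus R_2,\omega)$.

(2) Additivity of the lengths forces $R_1\cap R_2=0$. By (1), $R_2=R_1^\triangleright$ and both Wall forms are restrictions of $\omega_g$, so the factorization is determined by $R_1$.

Conversely, let $\omega_g$ be non-degenerate on $W$. Then $R^g=W\oplus W^\triangleright$, and $\omega_g$ is non-degenerate on $W^\triangleright$ because its Gram matrix is block triangular. The two restrictions define elements $g_1$ and $g_2$. By (1), the Wall forms of $g_1g_2$ and $g$ agree on three of the four blocks, and by \eqref{compat} they agree on the fourth. Hence $g_1g_2=g$.
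\end{proof}

We denote by $\sigma$ the class whose Wall form is the non-degenerate alternating form of dimension two. This form vanishes on every line. So, by Lemma \ref{factor}, \textit{an element of $\sigma$ is not a product of two elements of length one.}

\section{Structure constants of $\mc{H}_n$ and the main theorems}

In the first subsection we prove the sharp stability theorem. In the second we determine the stable center, assuming Theorem \ref{charmap}, whose proof occupies Section \ref{proof}. The last subsection shows that two natural strengthenings are false.

\subsection{The growth of the structure constants}

The \textbf{excess} of a pair $(g_1,g_2)$ is the non-negative integer $\dim(R^{g_1}+R^{g_2})-\|g_1g_2\|$. The next lemma is a special case of Scott's inequality \cite{Sc}.

\begin{Lemma}\label{Scott}
If $(g_1,g_2)$ has excess $k$, then $2k\leq\|g_1\|+\|g_2\|-\|g_1g_2\|$.
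\end{Lemma}

\begin{proof}
Let $g_1,g_2\in Sp_n$ and $g=g_1g_2$. For $x\in V_n^g$ we have $(1-g_2)x=(1-g_1^{-1})x\in R^{g_1}\cap R^{g_2}$. The kernel of this linear map on $V_n^g$ is $V_n^{g_1}\cap V_n^{g_2}=(R^{g_1}+R^{g_2})^\perp$, which has codimension $k$ in $V_n^g=(R^g)^\perp$. Therefore
\[
k\leq\dim(R^{g_1}\cap R^{g_2})=\|g_1\|+\|g_2\|-\|g\|-k.\qedhere
\]
\end{proof}

\begin{Theorem}[Sharp stability]\label{sharp}
Let $\lambda,\mu,\eta$ be classes of $Sp_\infty$ with defect $\delta$.
\begin{enumerate}
\item There is a polynomial $p_{\lambda,\mu}^\eta\in\Q[T]$ such that $c_{\lambda,\mu}^\eta(n)=p_{\lambda,\mu}^\eta(q^{2n})$ for all $n$ with $\eta(n)\neq\emptyset$.
\item This polynomial is zero if no pair in $\lambda\times\mu$ has its product in $\eta$. Otherwise its degree is the largest excess of such a pair, and is at most $\lfloor\delta/2\rfloor$. In particular, $c_{\lambda,\mu}^\eta(n)$ is independent of $n$ if $\delta\leq1$.
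\item For every $\delta\geq0$ there is a triple of defect $\delta$ with $\deg p_{\lambda,\mu}^\eta=\lfloor\delta/2\rfloor$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix $g\in\eta(n_0)$ with $n_0$ minimal, and put $R=R^g$ and $r=\dim R$. For $n\geq n_0$, the constant $c_{\lambda,\mu}^\eta(n)$ counts the pairs $(g_1,g_2)\in\lambda\times\mu$ with $g_1g_2=g$ and $R^{g_1}+R^{g_2}\subset V_n$.

Let $k\geq0$, and let $B$ be an alternating form on $R\oplus\F_q^k$ which extends $Q|_R$. By an \textit{embedding} of $B$ we mean an injective isometry $\iota:(R\oplus\F_q^k,B)\to V_\infty$ which is the identity on $R$.

We first count the embeddings with image in $V_n$. Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\F_q^k$, and put $W_i=R\oplus\langle\epsilon_1,\dots,\epsilon_i\rangle$. Suppose that $\iota$ has been chosen on $W_i$. The vectors $v\in V_n$ with $Q(v,\iota u)=B(\epsilon_{i+1},u)$ for all $u\in W_i$ form an affine space with $q^{2n-r-i}$ elements. Exactly
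\[
b_i(B)=\big|\{w\in W_i:B(w,u)=B(\epsilon_{i+1},u)\text{ for all }u\in W_i\}\big|
\]
of them lie in $\iota(W_i)$, and the others are the admissible values of $\iota(\epsilon_{i+1})$. By induction on $i$, the number of embeddings is $\prod_{i=0}^{k-1}\big(q^{2n-r-i}-b_i(B)\big)$. This holds for all $n\geq n_0$: if some $W_i$ has no embedding in $V_n$, then an earlier factor is already zero.

For an embedding $\iota$, let $m(B)$ be the number of pairs $(g_1,g_2)\in\lambda\times\mu$ such that $g_1g_2=g$ and $R^{g_1}+R^{g_2}$ is the image of $\iota$. This number is finite, and it does not depend on $\iota$. Indeed, by Witt's theorem two embeddings differ by an element of $Sp_\infty$ which fixes $R$ pointwise, and such an element commutes with $g$ by Lemma \ref{Wall}.

A subspace of dimension $r+k$ containing $R$ is the image of exactly $q^{rk}|G_k|$ injective linear maps on $R\oplus\F_q^k$ which are the identity on $R$. Each of these is an embedding of exactly one $B$. Hence (1) holds with
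\begin{equation}\label{formula}
p_{\lambda,\mu}^\eta(T)=\sum_{k\geq0}\frac{1}{q^{rk}|G_k|}\sum_B m(B)\prod_{i=0}^{k-1}\big(q^{-r-i}T-b_i(B)\big).
\end{equation}
By Lemma \ref{Scott}, $m(B)=0$ unless $2k\leq\delta$, so the sum is finite. Each non-zero summand has degree $k$ and positive leading coefficient. This proves (2).

For (3), let $k\geq0$ and choose $h$ with $\|h\|=k$. The pair $(h,h^{-1})$ has defect $2k$ and excess $k$, which settles even $\delta$.

For odd $\delta$, take $s\in\sigma$ and an element $t$ of length one with $R^t\subset R^s$. Put $s_1=st^{-1}$. Then $R^{s_1}\subset R^s$. Equality holds, because $s=s_1t$ has length two and is not a product of two elements of length one. Choose $h$ of length $k$ with $R^h\cap R^s=0$. By Lemma \ref{factor}, the elements $s_1h$ and $h^{-1}t$ have residual spaces $R^s\oplus R^h$ and $R^h\oplus R^t$. Their product is $s$. So this pair has excess $k$ and defect $(k+2)+(k+1)-2=2k+1$.
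\end{proof}

\subsection{The stable center}

Let $\mc{F}$ be the free $\Q[T]$-module with basis $K_\lambda$ and product $K_\lambda K_\mu=\sum_\eta p_{\lambda,\mu}^\eta(T)K_\eta$. This is the rational form of the symplectic Farahat--Higman algebra of \cite{KR}. It is associative and commutative, since the required polynomial identities hold at $T=q^{2n}$ for all large $n$. The specialization $T\mapsto q^{2n}$, $K_\lambda\mapsto K_\lambda(n)$ maps it onto $\Q\otimes\mc{H}_n$.

The algebra $\mc{F}$ is filtered by length, and its associated graded algebra is $\Q[T]\otimes\mc{S}$. Here the \textbf{stable center} $\mc{S}=\bigoplus_r\mc{S}^r$ is the graded ring with $\Z$-basis $K_\lambda$, where $\deg K_\lambda=\|\lambda\|$, whose structure constants are those of defect zero. Lemma \ref{factor} describes them completely.

\begin{Proposition}\label{count}
Let $\|\eta\|=\|\lambda\|+\|\mu\|$ and let $\omega$ be a form of type $\eta$. Then $c_{\lambda,\mu}^\eta$ is the number of subspaces $W$ such that $\omega|_W$ is non-degenerate of type $\lambda$ and $\omega|_{W^\triangleright}$ is of type $\mu$. \qed
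\end{Proposition}

A matrix $A\in G_r$ defines the form $\omega_A(x,y)=xAy^t$ on row vectors. We identify $K_\lambda$ with the characteristic function of the matrices of type $\lambda$. Then $\C\otimes\mc{S}^r$ is the space of functions on $G_r$ which are invariant under $A\mapsto gAg^t$. For $f_i$ of degree $r_i$, the product is
\begin{equation}\label{product}
(f_1f_2)(A)=\sum_W f_1(\omega_A|_W)\,f_2(\omega_A|_{W^\triangleright}),
\end{equation}
where $W$ runs over the subspaces of dimension $r_1$ on which $\omega_A$ is non-degenerate.

\begin{Definition}
A \textbf{twisted operator} on a $G_r$-module $X$ is a linear map $\phi:X\to X$ with $\phi g=\tau(g)\phi$ for all $g\in G_r$. Its \textbf{twisted character} is the function $\ch(X,\phi):A\mapsto\tr(A\phi)$.
\end{Definition}

Since $g^t\phi g=\phi$, a twisted character lies in $\C\otimes\mc{S}^r$. By Schur's lemma, an irreducible module has a non-zero twisted operator if and only if it is self-dual. That operator is then invertible and unique up to a scalar.

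\begin{Lemma}\label{basis}
Choose a non-zero twisted operator on each self-dual irreducible $G_r$-module. The resulting twisted characters form a basis of $\C\otimes\mc{S}^r$.
\end{Lemma}

\begin{proof}
Every function on $G_r$ is uniquely of the form $A\mapsto\sum_X\tr(A\phi_X)$, where $X$ runs over the irreducible modules and $\phi_X\in\End_\C(X)$. By uniqueness, it is invariant under $A\mapsto gAg^t$ if and only if $g^t\phi_Xg=\phi_X$ for all $g$ and $X$. This says that each $\phi_X$ is a twisted operator.
\end{proof}

For an orbit $\mc{O}$ of $\tau$ on $\mc{C}$ put $d(\mc{O})=\sum_{\rho\in\mc{O}}d(\rho)$ and
\[
X_\alpha(\mc{O})=\begin{cases}
X_\alpha(\rho)&\text{if }\mc{O}=\{\rho\},\\
X_\alpha(\rho)\times X_\alpha(\rho^\tau)&\text{if }\mc{O}=\{\rho,\rho^\tau\},\ \rho\neq\rho^\tau.
\end{cases}
\]
Let $\pmb\alpha$ be a finitely supported partition valued function on the set of orbits, and let $X_{\pmb\alpha}$ be the $\times$-product of the modules $X_{\pmb\alpha(\mc{O})}(\mc{O})$. By Theorem \ref{Green}, the $X_{\pmb\alpha}$ are precisely the self-dual irreducible modules. Let $\Lambda_{\mc{O}}$ be a copy of the ring of symmetric functions over $\C$, in which the Schur function $s_\alpha$ has degree $|\alpha|d(\mc{O})$.

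\begin{Theorem}[Characteristic map]\label{charmap}
There is an isomorphism of graded algebras
\[
\bigotimes_{\mc{O}}\Lambda_{\mc{O}}\ \xrightarrow{\ \sim\ }\ \C\otimes\mc{S}
\]
which sends $\bigotimes_{\mc{O}}s_{\pmb\alpha(\mc{O})}$ to a non-zero twisted character of $X_{\pmb\alpha}$, for every $\pmb\alpha$.
\end{Theorem}

The proof is given in Section \ref{proof}.

\begin{Theorem}[Structure of the stable center]\label{poly}
The algebra $\C\otimes\mc{S}$ is the polynomial algebra on the twisted characters of the modules $X_{(m)}(\mc{O})$, for all $m\geq1$ and all $\mc{O}$. The algebra $\Q\otimes\mc{S}$ is a polynomial algebra on a set of class sums $K_\lambda$. The number $a_r$ of generators of degree $r$ is given by
\[
a_{2k-1}=\gcd(2,q-1),\qquad a_{2k}=\frac1k\sum_{j=1}^kq^{\gcd(j,k)}\qquad(k\geq1).
\]
\end{Theorem}

\begin{proof}
The first claim follows from Theorem \ref{charmap}, because $\Lambda_{\mc{O}}$ is freely generated by the $s_{(m)}$.

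Let $\mc{S}_+$ be the ideal of elements of positive degree. Choose class sums whose images form a basis of $\Q\otimes(\mc{S}_+/\mc{S}_+^2)$. They generate $\Q\otimes\mc{S}$, and in each degree their number equals the number of free generators of $\C\otimes\mc{S}$. Comparing dimensions degree by degree shows that they are algebraically independent.

It remains to compute $a_r$, which is the number of orbits $\mc{O}$ with $d(\mc{O})\mid r$. The cyclic group $\F_{q^d}^\times$ is isomorphic to its character group. So, by Theorem \ref{Green}(3), the orbits $\mc{O}$ with $d(\mc{O})=D$ are as many as the orbits of size $D$ on $\overline{\F}_q^\times$ of the group generated by $z\mapsto z^q$ and $z\mapsto z^{-1}$. The set $\{1,-1\}$ gives $\gcd(2,q-1)$ orbits of size one.

On the complement of this set, $z\mapsto z+z^{-1}$ is two-to-one onto $\overline{\F}_q\setminus\{2,-2\}$. Hence the remaining orbits have even size, and those of size $2d$ correspond to the Frobenius orbits of size $d$ on $\overline{\F}_q\setminus\{2,-2\}$. The set $\{2,-2\}$ also has $\gcd(2,q-1)$ elements. Therefore $a_{2k-1}=\gcd(2,q-1)$, and $a_{2k}$ is the number of Frobenius orbits on $\F_{q^k}$. Burnside's lemma gives the stated formula.
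\end{proof}

\begin{Corollary}\label{FHcor}
The algebra $\mc{F}$ is a polynomial algebra over $\Q[T]$ on the class sums of Theorem \ref{poly}. In particular, these class sums generate $\Q\otimes\mc{H}_n$ for all $n$ simultaneously.
\end{Corollary}

\begin{proof}
The monomials in these class sums form a $\Q[T]$-basis of the associated graded algebra $\Q[T]\otimes\mc{S}$. By induction on the length, they form a $\Q[T]$-basis of $\mc{F}$.
\end{proof}

\subsection{Single cycles and integral generators}

The single cycle classes of \cite{WW} are those for which $R^g\simeq\F_q[t]/(f^m)$ with $f$ irreducible, where $t$ acts as $g$. In the symplectic group it is natural to allow also $f=f_1\overline{f_1}$, where $\overline{f_1}$ is the reciprocal polynomial of $f_1$. We take the most generous definition, and call a class a \textbf{single cycle} if $R^g$ is a cyclic $\F_q[t]$-module.

\begin{Proposition}\label{negative}
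\begin{enumerate}
\item Every set of class sums generating $\Q\otimes\mc{S}$ contains $K_\sigma$. The single cycle class sums do not generate $\Q\otimes\mc{S}$.
\item If $q$ is odd, then $\mc{S}$ is not a polynomial ring over $\Z$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The element $K_\sigma$ has coefficient zero in every product of two elements of degree one. So it does not lie in the subalgebra generated by the other class sums. By \eqref{asym}, an element $g\in\sigma$ acts as $-1$ on the plane $R^g$. Hence $\sigma$ is not a single cycle.

(2) Let $K_+$ and $K_-$ be the two class sums of degree one, corresponding to squares and non-squares. Let $\omega$ be a form of dimension two, and apply Proposition \ref{count}. If $\det\omega$ is a non-square, then $K_+^2$ and $K_-^2$ vanish at $\omega$. Otherwise their values are the numbers of lines on which the quadratic form $v\mapsto\omega(v,v)$ takes non-zero square values and non-square values, respectively.

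These two numbers agree if the quadratic form is zero. They also agree if it is non-degenerate, since a non-degenerate binary quadratic form over $\F_q$ is isometric to each of its non-zero multiples. In rank one they are $q$ and $0$, in some order. Hence $K_+^2-K_-^2=qy$ for some $y\in\mc{S}^2$.

The degree two part of $\mc{S}_+^2$ is the $\Z$-span of $K_+^2$, $K_+K_-$ and $K_-^2$, and these are linearly independent by Theorem \ref{poly}. So $y$ is a non-zero torsion element of $\mc{S}_+/\mc{S}_+^2$. If $\mc{S}$ were a polynomial ring over $\Z$, then $\mc{S}_+$ would be the kernel of evaluation at an integral point, and $\mc{S}_+/\mc{S}_+^2$ would be free abelian.
\end{proof}

\begin{Remark}
The free generators of $\C\otimes\mc{S}$ in Theorem \ref{poly} are explicit. For class sums we prove only that a free generating set exists, and we do not name one. We also leave open whether $\Z[1/q]\otimes\mc{S}$ is a polynomial ring over $\Z[1/q]$.
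\end{Remark}

\section{Proof of the characteristic map theorem}\label{proof}

We first realize the product \eqref{product} by an operator on an induced module. We then find how this operator conjugates the endomorphisms of the module. The Littlewood--Richardson rule follows by taking traces.

\subsection{Induction of twisted operators}

Keep the notation of Section \ref{GL}, with the standard ordering of the blocks. Then $\tau(M)=M$, and $N^-=\tau(N)$ belongs to the opposite ordering. Let $\phi_i$ be a twisted operator on $X_i$, and put $\phi=\phi_1\otimes\cdots\otimes\phi_s$. Define an operator on $X_1\times\cdots\times X_s$ by
\begin{equation}\label{diamond}
(\phi_1\diamond\cdots\diamond\phi_s)(z\otimes v)=|N|\,\tau(z)e_N\otimes\phi v,\qquad z\in\C[G]e_N.
\end{equation}
It is well defined, because for $l\in M$ we have $\tau(zl)e_N\otimes\phi v=\tau(z)e_N\otimes\tau(l)\phi v=\tau(z)e_N\otimes\phi lv$. It is clearly a twisted operator.

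\begin{Proposition}\label{induce}
\begin{enumerate}
\item If all $\phi_i$ are invertible, then so is $\phi_1\diamond\cdots\diamond\phi_s$.
\item The operation $\diamond$ is associative under the identifications \eqref{trans}.
\item For module endomorphisms $b_i$ of $X_i$, and similarly for more factors,
\[
(b_1\times b_2)(\phi_1\diamond\phi_2)=(b_1\phi_1)\diamond(b_2\phi_2),\qquad
(\phi_1\diamond\phi_2)(b_1\times b_2)=(\phi_1b_1)\diamond(\phi_2b_2).
\]
\item In $\C\otimes\mc{S}$ we have $\ch(X_1,\phi_1)\ch(X_2,\phi_2)=\ch(X_1\times X_2,\phi_1\diamond\phi_2)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The automorphism $\tau$ maps $\C[G]e_N$ bijectively onto $\C[G]e_{N^-}$. By Theorem \ref{HL}, right multiplication by $e_N$ maps the latter bijectively onto $\C[G]e_N$.

(2) In the notation of \eqref{trans}, the iterated operator sends $zy\otimes v$ to
\[
|U||N_0|\,\tau(z)e_U\,\tau(y)e_{N_0}\otimes\phi v=|N|\,\tau(zy)e_N\otimes\phi v,
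\]
since $e_U$ commutes with $\tau(y)\in\C[L]$.

(3) This is immediate from \eqref{diamond}.

(4) Let $P=MN$ be the block lower triangular group. The induced module is the direct sum of the spaces $ge_N\otimes(X_1\otimes X_2)$, where $g$ runs over representatives of $G/P$. For $A\in G$,
\[
A(\phi_1\diamond\phi_2)(ge_N\otimes v)=\sum_{u\in N^-}A\tau(g)u\,e_N\otimes\phi v.
\]
A term contributes to the trace only if $g^{-1}A\tau(g)u\in P$. Write
\[
g^{-1}A\tau(g)=g^{-1}A(g^{-1})^t=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
u=\begin{bmatrix}1&y\\0&1\end{bmatrix}.
\]
The condition is $ay+b=0$. If it holds, then $a$ is a diagonal block of an element of $P$, so $a$ is invertible and $y=-a^{-1}b$. Thus there is exactly one such $u$ when $a$ is invertible, and none otherwise. For this $u$ the diagonal blocks of $g^{-1}A\tau(g)u$ are $a$ and $d-ca^{-1}b$. The contribution to the trace is therefore
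\[
\tr(a\phi_1)\,\tr\big((d-ca^{-1}b)\phi_2\big).
\]

Now $g^{-1}A(g^{-1})^t$ is the Gram matrix of $\omega_A$ in the basis formed by the rows of $g^{-1}$. Let $W$ be the span of the first $r_1$ of these rows. The map $gP\mapsto W$ is a bijection from $G/P$ onto the subspaces of dimension $r_1$. The block $a$ is a Gram matrix of $\omega_A|_W$. If $a$ is invertible, then $W^\triangleright$ consists of the vectors with coordinate columns $(-a^{-1}bx,\,x)$, so $d-ca^{-1}b$ is a Gram matrix of $\omega_A|_{W^\triangleright}$. Summing over $G/P$ gives \eqref{product}.
\end{proof}

\subsection{The powers of a single orbit}

Fix an orbit $\mc{O}$ and an element $\rho\in\mc{O}$. Put $\pi=X_{(1)}(\mc{O})$, and choose an invertible twisted operator $\phi$ on $\pi$. Let
\[
\Phi_m=\phi\diamond\cdots\diamond\phi\quad(m\text{ factors}),\qquad E_m=\End_G(\pi^{\times m}).
\]
The operator $\Phi_m$ is invertible, and $b\mapsto b^*=\Phi_mb\Phi_m^{-1}$ is an automorphism of $E_m$. By Proposition \ref{induce}(2) and (3), for $b\in E_2$ placed in two adjacent positions we have
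\begin{equation}\label{local}
(1\times\cdots\times b\times\cdots\times1)^*=1\times\cdots\times b^*\times\cdots\times1.
\end{equation}
Note also that $\Phi_m$ maps the isotypic component of an irreducible module $Y$ onto that of $Y^\tau$.

Suppose first that $\mc{O}=\{\rho\}$. Then $E_m=H_m(\rho)$, and we put $\mc{A}_m=E_m$. The two constituents of $\rho\times\rho$ are self-dual and non-isomorphic, so $e^*=e$. By \eqref{local} and Theorem \ref{Hecke},
\begin{equation}\label{case1}
b^*=b\qquad\text{for all }b\in\mc{A}_m.
\end{equation}

Suppose next that $\rho'=\rho^\tau\neq\rho$, so that $\pi=\rho\times\rho'$. The module $\pi\times\pi$ is the sum of the four non-isomorphic modules $X_\alpha(\rho)\times X_\beta(\rho')$ with $|\alpha|=|\beta|=2$. Let $f\in E_2$ be the projection onto the two summands with $\alpha=(2)$, and let $f'$ be the projection onto the two with $\beta=(2)$. Then $f^*=f'$ and $(f')^*=f$. Let $f_i,f_i'\in E_m$ be these operators placed in the positions $i$ and $i+1$.

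\begin{Lemma}\label{separate}
There is an isomorphism of modules $\pi^{\times m}\simeq\rho^{\times m}\times\rho'^{\times m}$ which identifies $E_m$ with $H_m(\rho)\otimes H_m(\rho')$, the element $f_i$ with $e_i(\rho)\otimes1$, and the element $f_i'$ with $1\otimes e_i(\rho')$.
\end{Lemma}

\begin{proof}
By Theorem \ref{Green}, the modules $X_\alpha(\rho)\times X_\beta(\rho')$ are irreducible and pairwise non-isomorphic. Hence the endomorphism algebra of $\rho^{\times m}\times\rho'^{\times m}$ is $H_m(\rho)\otimes H_m(\rho')$.

Label the blocks of $M=G_{d(\rho)}^{2m}$ by $1,1',\dots,m,m'$, and let $X=(\rho\otimes\rho')^{\otimes m}$. Let $N$ belong to this ordering, and let $N^\circ$ belong to the ordering $1,\dots,m,1',\dots,m'$. Then $I_N(X)=\pi^{\times m}$, and a permutation matrix identifies $I_{N^\circ}(X)$ with $\rho^{\times m}\times\rho'^{\times m}$. We claim that $\theta_{N,N^\circ}$ is the required isomorphism.

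Fix $i$. Let $N^i$ belong to the ordering obtained from the first one by exchanging the adjacent blocks $i'$ and $i+1$. Then $N^i=(N^i\cap N)Y$, where $Y\subset N^\circ$ is the elementary block subgroup attached to the exchanged pair. Therefore
\[
e_Ne_{N^i}e_{N^\circ}=e_Ne_{N^i\cap N}e_Ye_{N^\circ}=e_Ne_{N^\circ},
\qquad\text{so}\qquad
\theta_{N,N^\circ}=\theta_{N^i,N^\circ}\,\theta_{N,N^i}.
\]

Merge the four blocks $i,i',i+1,(i+1)'$. By \eqref{trans}, the map $\theta_{N,N^i}$ is induced from a module isomorphism
\[
\pi\times\pi\longrightarrow(\rho\times\rho)\times(\rho'\times\rho').
\]
Any such isomorphism respects isotypic components. So it carries $f$ and $f'$ to the operators induced by the projections $e$ on $\rho\times\rho$ and on $\rho'\times\rho'$, respectively.

In the orderings for both $N^i$ and $N^\circ$, the block $i+1$ immediately follows $i$, and $(i+1)'$ immediately follows $i'$. Merge these two pairs. By \eqref{trans}, the map $\theta_{N^i,N^\circ}$ is then the isomorphism of Theorem \ref{HL} for the larger block diagonal group, applied to a module with tensor factors $\rho\times\rho$ and $\rho'\times\rho'$. By naturality it intertwines the operators induced by endomorphisms of these factors. This proves the claim.
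\end{proof}

In this second case let $\mc{A}_m$ and $\mc{A}_m'$ be the subalgebras of $E_m$ generated by the $f_i$ and by the $f_i'$. Theorem \ref{Hecke}, Lemma \ref{separate} and \eqref{local} give
\begin{equation}\label{case2}
E_m=\mc{A}_m\otimes\mc{A}_m',\qquad\mc{A}_m^*=\mc{A}_m',\qquad b^{**}=b\quad(b\in E_m).
\end{equation}

In both cases we have identified $\mc{A}_m$ with $H_m(\rho)$. Under this identification, the map $b\otimes b'\mapsto b\times b'$ on $\mc{A}_m\otimes\mc{A}_{m'}$ becomes the corresponding map $H_m(\rho)\otimes H_{m'}(\rho)\to H_{m+m'}(\rho)$. Indeed, both are algebra homomorphisms and they agree on the generators. We say that a primitive idempotent of $\mc{A}_m$ has \textbf{shape} $\alpha$ if, as an element of $H_m(\rho)$, it has image isomorphic to $X_\alpha(\rho)$. Primitive idempotents of the same shape are conjugate in $\mc{A}_m$.

For $b\in E_m$ define
\[
x(b)=\ch(\pi^{\times m},b\Phi_m)\in\C\otimes\mc{S}.
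\]

\begin{Lemma}\label{trace}
Let $\varepsilon\in\mc{A}_m$ be a primitive idempotent of shape $\alpha$. Then $x(\varepsilon)$ depends only on $\alpha$, and it is a non-zero twisted character of $X_\alpha(\mc{O})$.
\end{Lemma}

\begin{proof}
For $a,b\in E_m$ and $A\in G$ we have $\tr(Aba\Phi_m)=\tr(Aa\Phi_mb)=\tr(Aab^*\Phi_m)$, since $b$ commutes with $A$. That is,
\begin{equation}\label{cyclic}
x(ba)=x(ab^*).
\end{equation}
Let $a,b\in\mc{A}_m$. In the first case, \eqref{case1} gives $x(ba)=x(ab)$. In the second case, \eqref{case2} and two applications of \eqref{cyclic} give
\[
x(ba)=x(ab^*)=x(b^*a)=x(ab^{**})=x(ab).
\]
So $x$ is invariant under conjugation in $\mc{A}_m$, and $x(\varepsilon)$ depends only on $\alpha$.

By \eqref{cyclic}, $x(\varepsilon)=x(\varepsilon\varepsilon)=x(\varepsilon\varepsilon^*)$. In both cases $\varepsilon\varepsilon^*$ is a primitive idempotent of $E_m$ which commutes with $\Phi_m$. Its image $Z$ is therefore irreducible, $\Phi_m$ restricts to an invertible twisted operator on $Z$, and $x(\varepsilon)=\ch(Z,\Phi_m|_Z)$. This function is non-zero by Lemma \ref{basis}.

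In the first case $Z\simeq X_\alpha(\rho)$. In the second case $Z\simeq X_\alpha(\rho)\times X_\beta(\rho')$ for some $\beta$, and $\beta=\alpha$ because $Z$ is self-dual.
\end{proof}

We denote the element $x(\varepsilon)$ of Lemma \ref{trace} by $x_\alpha(\mc{O})$, and put $x_\emptyset(\mc{O})=1$.

\subsection{The Littlewood--Richardson rule}

\begin{proof}[Proof of Theorem \ref{charmap}]
Fix $\mc{O}$, and let $\varepsilon\in\mc{A}_m$ and $\varepsilon'\in\mc{A}_{m'}$ be primitive idempotents of shapes $\alpha$ and $\beta$. By Proposition \ref{induce},
\[
x(\varepsilon)x(\varepsilon')
=\ch\big(\pi^{\times(m+m')},(\varepsilon\Phi_m)\diamond(\varepsilon'\Phi_{m'})\big)
=x(\varepsilon\times\varepsilon').
\]
As an element of $H_{m+m'}(\rho)$, the idempotent $\varepsilon\times\varepsilon'$ has image $X_\alpha(\rho)\times X_\beta(\rho)$. By Theorem \ref{Green}(1) it is a sum of primitive idempotents, of which exactly $L_{\alpha\beta}^\gamma$ have shape $\gamma$. Lemma \ref{trace} now gives
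\[
x_\alpha(\mc{O})\,x_\beta(\mc{O})=\sum_\gamma L_{\alpha\beta}^\gamma\,x_\gamma(\mc{O}).
\]
Thus $s_\alpha\mapsto x_\alpha(\mc{O})$ is a homomorphism of graded algebras $\Lambda_{\mc{O}}\to\C\otimes\mc{S}$. Since $\mc{S}$ is commutative, these maps combine to a homomorphism $\bigotimes_{\mc{O}}\Lambda_{\mc{O}}\to\C\otimes\mc{S}$.

This homomorphism sends $\bigotimes_{\mc{O}}s_{\pmb\alpha(\mc{O})}$ to $\prod_{\mc{O}}x_{\pmb\alpha(\mc{O})}(\mc{O})$. By Lemma \ref{trace} and Proposition \ref{induce}(1) and (4), that product is the twisted character of an invertible twisted operator on the irreducible module $X_{\pmb\alpha}$. By Lemma \ref{basis}, these twisted characters form a basis of $\C\otimes\mc{S}$. The homomorphism therefore carries a basis to a basis, and is an isomorphism.
\end{proof}

\end{document}
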